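\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\an}{\mathcal O}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\gtp}{\mathfrak p}
\newcommand{\gtm}{\mathfrak m}
\newcommand{\gtn}{\mathfrak n}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ploc}{p_{\rm loc}}

\begin{document}

\title[Sums of squares without denominators]{Sums of squares without denominators\\ on real analytic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

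\begin{abstract}
Let $X\subset\R^n$ be a global real analytic surface whose local rings are generated by $\mu$ elements as modules over $\R\{u,v\}$. We prove that every sum of squares of analytic functions on $X$ is a sum of $\mu+3$ squares of analytic functions. This is optimal up to an additive constant, and it extends to matrices. We also obtain a local--global principle for sums of squares when the singularities are isolated, and show that it fails for non-coherent surfaces.
\end{abstract}
\maketitle

\section{Introduction}

For a ring of real functions, Hilbert's 17th problem raises two questions: which elements are sums of squares, and how many squares they require. The second is measured by the \emph{Pythagoras number} $p(A)$, the supremum of the minimal lengths of the sums of squares of $A$. If $X\subset\R^n$ is \emph{$C$-analytic}, that is, the zero-set of a global analytic function, both questions make sense for the ring $\an(X)$ of analytic functions and for its total ring of fractions. This article concerns $\an(X)$, where no denominators are allowed. We write
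$$
\ploc(X):=\sup_{x\in X}p(\an_{X,x}).
$$

\subsection{Analytic functions}
If $\dim(X)\geq3$, then $p(\an(X))=\infty$ \cite{fe2,fe3}. If $\dim(X)=1$, then $p(\an(X))$ is $\ploc(X)$ or $\ploc(X)+1$ \cite{abfr2}. On a non-singular surface every positive semidefinite analytic function is a sum of three squares, and three are needed in the compact case \cite{br,jw}.

For singular surfaces the known bounds are essentially local. Let $\mu(X_x)$ be the least number of generators of $\an_{X,x}$ as a module over $\R\{u,v\}$, the minimum being taken over all finite homomorphisms $\R\{u,v\}\to\an_{X,x}$. Put
$$
\mu(X):=\sup_{x\in X}\mu(X_x).
$$
This number is finite if $X$ is compact or algebraic. For a Cohen--Macaulay surface germ, such as a normal germ or a hypersurface, $\mu(X_x)$ is the multiplicity. Fernando \cite{fe1} showed that a positive semidefinite $m\times m$ matrix over $\R\{u,v\}$ is a sum of $2m$ squares (see also \cite{frs}), which gives $p(\an_{X,x})\leq2\mu(X_x)$.

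Globally, he proved in \cite{fe3} that if all positive semidefinite elements of $\an(X)$ are sums of squares, then $X$ is coherent and its germs have the same property. He obtained the converse, with six squares, in local embedding dimension $\leq3$. To our knowledge, even the finiteness of $p(\an(X))$ for compact singular surfaces was unknown.

\subsection{Meromorphic functions}
With denominators, five squares suffice on normal surfaces \cite{abfr1}, and Benoist \cite{b} lowered this to the optimal value three. Fernando \cite{f} treated all $C$-analytic surfaces, coherent or not, with ten squares. These results give no bound for $p(\an(X))$. The survey that opens \cite{f} records that question as open, and the article does not pursue it.

\subsection{Main results}
A symmetric $r\times r$ matrix $f$ is a \emph{sum of $N$ squares} if $f=b^tb$ for some $N\times r$ matrix $b$. For $r=1$ this is the usual notion. Throughout, $X\subset\R^n$ is a $C$-analytic set of dimension $\leq2$.

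\begin{thm}[Pythagoras number]\label{main}
Suppose $\mu:=\mu(X)$ is finite. Then
$$
p(\an(X))\leq\begin{cases}\mu+2&\text{if $\mu\leq2$,}\\ \mu+3&\text{if $\mu\geq3$.}\end{cases}
$$
With $\mu r$ in place of $\mu$, the same bound holds for the $r\times r$ matrices over $\an(X)$ that are sums of squares.
\end{thm}

For $\mu\geq4$ this global bound is smaller than the local bound $2\mu$. When the singularities are isolated, as they are on normal surfaces, we get an almost exact formula.

\begin{thm}[Isolated singularities]\label{iso}
Suppose $\Sing(X)$ is discrete. If all germs of an $r\times r$ matrix over $\an(X)$ are sums of $k$ squares, then the matrix is a sum of $\max\{k,r+2\}$ squares. Moreover,
$$
\ploc(X)\leq p(\an(X))\leq\max\{\ploc(X),3\}.
$$
\end{thm}

\begin{cor}\label{matrices}
On a non-singular analytic surface, every positive semidefinite analytic $r\times r$ matrix is a sum of $r+3$ squares, and of $r+2$ squares if $r\leq2$.
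\end{cor}

The next result extends the converse in \cite{fe3} to every embedding dimension.

\begin{thm}[Qualitative problem]\label{psd}
Suppose $X$ is coherent, $\mu(X)<\infty$, and every positive semidefinite element of each $\an_{X,x}$ is a sum of squares. Then every positive semidefinite element of $\an(X)$ is a sum of squares.
\end{thm}

Finally, the bound in Theorem \ref{main} is off by at most four, and $\mu(X)$ can be replaced neither by the multiplicity nor by any function of $\ploc(X)$.

\begin{thm}[Sharpness]\label{sharp}
For each $q\geq2$ there are real algebraic surfaces $X$ and $X'$ with the following properties.
\begin{itemize}
\item[(i)] $X$ is a union of two non-singular surfaces, $\mu(X)\leq q+1$ and $p(\an(X))\geq q$.
\item[(ii)] $\ploc(X')\leq17$ and $p(\an(X'))\geq q$. Moreover, some polynomial is a sum of two squares in every $\an_{X',x}$ but is not a sum of squares in $\an(X')$.
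\end{itemize}
\end{thm}

The surface $X'$ is not coherent. We do not know whether $p(\an(X))$ is bounded in terms of $\ploc(X)$ for coherent surfaces with non-isolated singularities.

\subsection{Origin of the method}
The argument grows out of \cite{f}. There a function is modified, by general position along real curves and by a local theorem at isolated points, until it is locally a square. Its local square roots then generate a coherent ideal, and the number of global generators of that ideal bounds the number of squares \cite[Lem.~3.10]{f}. The use of bundles in this way goes back to Jaworski \cite{jw}.

Modifying the function costs denominators, so we keep the function and modify the ideal. We show that the same count is valid for the ideal generated by the summands of arbitrary local representations, provided it is coherent. This ideal needs many generators only at isolated points, and there a local theorem lets us exchange it for a better one. The other theme of \cite{f}, the imaginary curve that the normalization places over a non-coherent surface, is the mechanism behind Theorem \ref{sharp}(ii).

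\subsection*{Structure of the article}
Section \ref{s2} collects the tools. Theorem \ref{main} is proved in Section \ref{s3}, the local--global results in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{General terminology}
Let $\Jj(X)\subset\an(\R^n)$ be the ideal of $X$. We use the coherent sheaf of rings $\an_X:=\an_{\R^n}/\Jj(X)\an_{\R^n}$. Cartan's Theorems A and B hold for coherent $\an_X$-modules \cite{c}, and $\an(X)=\an(\R^n)/\Jj(X)$. The set $X$ is \emph{coherent} if every element of $\an_{X,x}$ that vanishes on the germ $X_x$ is zero, for all $x$. We write $\Sing(X)$ for the set of points where $\an_{X,x}$ is not regular. Discrete subsets are understood to be closed.

A $C$-analytic set is the locally finite union of its irreducible components, and a proper $C$-analytic subset of an irreducible one has smaller dimension \cite{wb}. For a coherent module $\Ff$ we put $\Ff(x):=\Ff_x/\gtm_x\Ff_x$. The sets $\{x:\dim\Ff(x)\geq j\}$ are zero-sets of Fitting ideals, so they are $C$-analytic.

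By the finite mapping theorem, generators of $\an_{X,x}$ over $\R\{u,v\}$ also generate at nearby points. Hence $\mu(X)<\infty$ if $X$ is compact. For algebraic $X$ the same follows from Noether normalization.

The module, or the sheaf, generated by the rows of a matrix $a$ is denoted by $\Row(a)$. Let $f$ be a symmetric $r\times r$ matrix over $\an(X)$. A coherent submodule $\Mm\subset\an_X^r$ is \emph{adapted to $f$} if for each $x\in X$ there is a matrix $a$ over $\an_{X,x}$ with
$$
f_x=a^ta\quad\text{and}\quad\Row(a)=\Mm_x.
$$
By coherence, both equalities then hold near $x$. If $f=a^ta$ over $\an(X)$, then $\Row(a)$ is adapted to $f$.

\subsection{Global generators}
The next two lemmas are real analytic versions of Forster's bound on numbers of generators \cite{fo}.

\begin{lem}\label{finite}
Let $\Ff\subset\Gg$ be coherent $\an_X$-modules with $\dim\Gg(x)\leq m$ for all $x$. There are finitely many global sections of $\Ff$ whose values span the image of $\Ff(x)$ in $\Gg(x)$ for every $x\in X$.
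\end{lem}
\begin{proof}
Let $\Ff'\subset\Ff$ be generated by finitely many global sections. Put $d(x):=\dim(\Gg/\Ff)(x)$ and $d'(x):=\dim(\Gg/\Ff')(x)$, so $d\leq d'$. We need $d=d'$. Suppose this holds outside a $C$-analytic set $T$; initially $\Ff'=0$ and $T=X$.

In each irreducible component $T_i$ of $T$ choose a point $x_i$ where $d|_{T_i}$ is minimal. These points form a discrete set. By Theorem B we can add $m$ sections to $\Ff'$ so that $d'(x_i)=d(x_i)$ for all $i$. Then $T_i':=\{x\in T_i:d'(x)>d(x_i)\}$ is a proper $C$-analytic subset of $T_i$, and $d=d'$ on $T_i\setminus T_i'$. So we may replace $T$ by $\bigcup_iT_i'$, which has smaller dimension. After three steps $T$ is empty.
\end{proof}

\begin{lem}\label{gen}
Let $\Mm$ be a coherent $\an_X$-module and $N\geq m+2$. Suppose $\dim\Mm(x)\leq N$ for all $x$, and $\dim\Mm(x)\leq m$ outside a discrete set. Then $\Mm$ is generated by $N$ global sections.
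\end{lem}
\begin{proof}
By Lemma \ref{finite} and Nakayama's lemma, $\Mm$ is generated by a column $s=(s_1,\ldots,s_L)^t$ of global sections. Let $\Sigma\subset X\times\R^{N\times L}$ be the set of pairs $(x,C)$ such that the $N$ entries of $Cs$ do not span $\Mm(x)$. It is analytic, being given locally by a rank condition.

If $\dim\Mm(x)=j\geq1$, the fiber of $\Sigma$ over $x$ has codimension $N-j+1$. This is at least $1$ everywhere and at least $3$ outside a discrete set. Thus $\dim\Sigma<NL$, and the projection of $\Sigma$ to $\R^{N\times L}$ has measure zero. For $C$ outside it, the entries of $Cs$ generate $\Mm$.
\end{proof}

\subsection{Quadratic forms and approximation}\label{quoted}
We use the following published results.
\begin{itemize}
\item[(W)] Over a function field in one variable over $\R$, a regular quadratic form of dimension $\geq3$ that is indefinite at every ordering is isotropic \cite{w}. The condition is vacuous if the field is not real.
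\item[(P)] Let $F$ be the function field of a curve over a complete discretely valued field of residue characteristic $\neq2$. A regular quadratic form of dimension $\geq3$ over $F$ is isotropic if it is isotropic over the completion of $F$ at every discrete valuation \cite[Thm.~3.1]{cps}.
\item[(A)] A system of analytic equations with a formal solution has a convergent one \cite{a}. It is enough that it has solutions modulo every power of the maximal ideal \cite{wa}.
\end{itemize}
Springer's theorem and the second residue homomorphism are used as in \cite[Ch.~VI]{lam}.

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Counting squares by counting generators}
For $r=1$ and a function that is locally a square, the following is the counting step of \cite[Lem.~3.10]{f}.

\begin{prop}\label{glue}
If a module $\Mm$ adapted to $f$ is generated by $N$ global sections, then $f$ is a sum of $N$ squares over $\an(X)$.
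\end{prop}
\begin{proof}
Let $g$ be an $N\times r$ matrix over $\an(X)$ with $\Row(g)=\Mm$. We look for an everywhere positive definite $G\in\Sym_N(\an(X))$ with $f=g^tGg$.

\noindent{\sc Step 1.} \emph{Local solutions.} Write $f_x=a^ta$ with $\Row(a)=\Mm_x$. Then $a=Mg$ and $g=M'a$ for some matrices $M,M'$ over $\an_{X,x}$. The matrix $P:=1-M'M$ satisfies $Pg=0$. Hence
$$
G_x:=M^tM+P^tP
$$
satisfies $g^tG_xg=f_x$. If $M(x)\xi=0$, then $P(x)\xi=\xi$. So $G_x(x)$ is positive definite.

\noindent{\sc Step 2.} \emph{Global solution.} Let $\Kk$ be the kernel of the morphism $\Sym_N(\an_X)\to\Sym_r(\an_X)$, $G\mapsto g^tGg$. By Step 1 and Theorem B, $f=g^tG_0g$ for some $G_0\in\Sym_N(\an(X))$. By Lemma \ref{finite}, there are global sections $\kappa_1,\ldots,\kappa_s$ of $\Kk$ whose values span the image of $\Kk_x$ in $\Sym_N(\R)$ for every $x$.

Since $G_x-G_0\in\Kk_x$, there are constants $\lambda_i$ such that $G_0+\sum_i\lambda_i\kappa_i$ is positive definite at $x$, and hence near $x$. Positive definiteness is a convex condition. A partition of unity therefore yields continuous functions $\lambda_i$ on $X$ for which
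$$
G:=G_0+\sum_i\lambda_i\kappa_i
$$
is positive definite everywhere. The condition is also open, so by Whitney's approximation theorem we may take the $\lambda_i$ analytic. We still have $f=g^tGg$.

\noindent{\sc Step 3.} Strictly positive elements of $\an(X)$ are squares of units. So Cholesky's algorithm gives $G=S^tS$ with $S$ an $N\times N$ matrix over $\an(X)$, and $f=(Sg)^t(Sg)$.
\end{proof}

\subsection{Positive semidefinite matrices in two variables}
Put $\nu(m):=\min\{2m,m+3\}$. We improve the bound $2m$ of \cite{fe1} to $\nu(m)$, first over a field.

\begin{lem}\label{field}
Let $F:=\R((u))(v)$ and let $c_1,\ldots,c_m$ be non-zero sums of squares in $F$. Then $\varphi:=\langle c_1,\ldots,c_m\rangle$ is a subform of $\nu(m)\times\langle1\rangle$.
\end{lem}
\begin{proof}
Every finite extension of $\R((u))$ is isomorphic to $\R((z))$ or $\C((z))$. Up to a square, a non-zero sum of squares of $F$ is a product of monic irreducible polynomials in $v$ with non-real residue field. That field contains $\sqrt{-1}$, so each factor is a norm from $F(\sqrt{-1})$. Thus $p(F)\leq2$, and $\varphi$ is a subform of $2m\times\langle1\rangle$. This settles $m\leq3$.

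Let $m\geq4$. It suffices to show that $\psi:=\varphi\perp\langle-1\rangle$ is isotropic. Indeed, then $\varphi\cong\langle1\rangle\perp\varphi'$, the entries of $\varphi'$ are again sums of squares, and induction applies.

We use (P). Let $\omega$ be a discrete valuation of $F$, with residue field $k$. Up to sign, the units of $\R[[u]]$ have roots of all orders, so they have value zero. Hence $\omega$ restricts to a non-negative multiple of the $u$-adic valuation. If this multiple is zero, $k$ is $\R((z))$ or $\C((z))$. Otherwise $k$ has transcendence degree $\leq1$ over $\R$.

Suppose $k$ is not real. Then all forms of dimension $\geq3$ over $k$ are isotropic, by (W) or because $k=\C((z))$. As $\dim\psi\geq5$, one of its two residue forms has dimension $\geq3$.

Suppose $k$ is real. Then each $c_i$ is, up to a square, a unit whose residue $\bar c_i$ is a sum of squares. The form $\langle\bar c_1,\bar c_2,-1\rangle$ is isotropic, by (W) or because $\bar c_1$ is a square in $\R$ or $\R((z))$.

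In both cases $\psi$ is isotropic over the completion, by Springer's theorem.
\end{proof}

The passage from the field to the ring is a lattice argument in the spirit of \cite{cdlr}.

\begin{thm}\label{local}
Let $Q\in\Sym_m(\R\{u,v\})$ be positive semidefinite at all points near the origin. Then $Q$ is a sum of $\nu(m)$ squares over $\R\{u,v\}$.
\end{thm}
\begin{proof}
Put $N:=\nu(m)$ and $R:=\R[[u,v]]$, and let $K$ be the quotient field of $R$. By (A) it suffices to work over $R$.

\noindent{\sc Step 1.} \emph{$Q$ is a sum of $N$ squares over $K$.} Diagonalize $Q$ over the quotient field of $\R\{u,v\}$. The non-zero entries can be taken to be non-negative germs. After a linear change of variables, they are Weierstrass polynomials in $v$ times squares of units.

An irreducible factor of such a polynomial either splits over $\C$ into two conjugate factors, or changes sign along a real branch and so has even exponent. Hence these polynomials are sums of squares in $\R((u))(v)\subset K$. By Lemma \ref{field} there are vectors $w_1,\ldots,w_m\in K^N$ with Gram matrix $Q$.

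\noindent{\sc Step 2.} \emph{A maximal lattice.} Call an $R$-submodule of $K^N$ \emph{integral} if the scalar product takes values in $R$ on it. Choose $d\in R\setminus\{0\}$ with $dw_j\in R^N$ for all $j$. Then $\Lambda_0:=\sum_jRw_j+dR^N$ is integral. Every integral module containing $\Lambda_0$ lies in $d^{-1}R^N$, so there is a maximal one, $\Lambda$.

As $R$ is normal, the intersection of the localizations $\Lambda_\gtp$ at the primes of height one is integral. So it equals $\Lambda$. Thus $\Lambda$ is reflexive, and it is free because $R$ is regular of dimension two.

Each $\Lambda_\gtp$ is a maximal integral $R_\gtp$-module. Indeed, if $\Lambda_\gtp+R_\gtp z$ is integral, then $\Lambda+Rez$ is integral for some $e\in R\setminus\gtp$, so $ez\in\Lambda$.

\noindent{\sc Step 3.} \emph{$\Lambda$ is unimodular.} Let $\varpi$ generate $\gtp$, and choose an orthogonal basis of $\Lambda_\gtp$. By maximality the form is $\varphi_0\perp\varpi\varphi_1$, where $\varphi_0,\varphi_1$ are diagonal with unit entries.

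The reduction of $\varphi_1$ is anisotropic: if $z$ lifted a non-zero isotropic vector, we could adjoin $z/\varpi$ to $\Lambda_\gtp$. But this reduction represents the second residue of $N\times\langle1\rangle$, which is zero. So $\varphi_1$ has dimension zero. The Gram determinant of $\Lambda$ therefore lies in no prime of height one, and is a unit.

\noindent{\sc Step 4.} Let $G$ be the Gram matrix of a basis of $\Lambda$. For $\xi\in\R^N$, the series $\xi^tG\xi$ is a sum of squares in the real field $K$, so its constant term is not negative. Hence $G(0)$ is positive definite and $G=S^tS$ over $R$. If $Z$ is the matrix of coordinates of the $w_j$ in this basis, then $Q=(SZ)^t(SZ)$.
\end{proof}

\subsection{Eliminating superfluous generators at isolated points}
Two factorizations of the same matrix can have different row modules. The next lemma says that, among real points, the difference is only seen at the origin.

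\begin{lem}\label{punct}
Let $A,B$ be matrices over $\R\{u,v\}$ with $m$ columns and $A^tA=B^tB$. For all $z\in\R^2\setminus\{0\}$ close to the origin:
\begin{itemize}
\item[(i)] $\Row(A)_z$ is generated by $m$ elements.
\item[(ii)] $\Row(A)_z=\Row(B)_z$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The sheaf $\Row(A)$ is torsion-free of rank $\leq m$, so it is locally free in codimension one.

(ii) Suppose not. Then the support of one of the quotients of $\Row(A)+\Row(B)$ by $\Row(A)$ or $\Row(B)$ contains an irreducible real curve germ. Let $\gtp$ be the ideal of this germ, so that $\Row(A)_\gtp\neq\Row(B)_\gtp$.

The ring $V:=\R\{u,v\}_\gtp$ is a discrete valuation ring with real residue field. If $\omega$ is its valuation and $w$ is a vector over its quotient field, then
$$
2\min_i\omega((Aw)_i)=\omega(w^tA^tAw)=\omega(w^tB^tBw)=2\min_i\omega((Bw)_i).
$$
So $Aw$ has entries in $V$ if and only if $Bw$ does. By the Smith normal form, a submodule of $V^m$ is determined by the set of vectors $w$ that pair with it into $V$. Hence $\Row(A)_\gtp=\Row(B)_\gtp$, a contradiction.
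\end{proof}

\begin{prop}\label{adapted}
Let $f$ be a symmetric $r\times r$ matrix over $\an(X)$ that has an adapted module $\Mm$. Suppose $m:=\mu(X)r$ is finite. Then $f$ is a sum of $\max\{\nu(m),m+2\}$ squares.
\end{prop}
\begin{proof}
Fix $x\in X$ and write $f_x=a^ta$ with $\Row(a)=\Mm_x$. Choose a finite analytic map germ $h:X_x\to(\R^2,0)$ and generators $e_1,\ldots,e_\mu$ of $\an_{X,x}$ over $\R\{u,v\}$, where $\mu=\mu(X)$. Expanding the entries of $a$ in these generators gives
$$
a=(A\circ h)E.
$$
Here $A$ is a matrix over $\R\{u,v\}$ with $m$ columns, and $E$ is the $m\times r$ matrix with blocks $e_11_r,\ldots,e_\mu1_r$.

By Theorem \ref{local}, $A^tA=B^tB$ for a matrix $B$ with $\nu(m)$ rows. Then $b:=(B\circ h)E$ satisfies $b^tb=f_x$. If $x'\neq x$ is close to $x$, then $h(x')\neq0$, and Lemma \ref{punct} gives
\begin{equation}\label{near}
\dim\Mm(x')\leq m\quad\text{and}\quad\Row(b)_{x'}=\Row(a)_{x'}=\Mm_{x'}.
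\end{equation}

The inequality in \eqref{near} shows that $D:=\{x:\dim\Mm(x)>m\}$ is discrete. For each $x\in D$, replace $\Mm$ near $x$ by $\Row(b)$. By \eqref{near} this changes only the stalk at $x$, so we obtain a coherent module $\Mm'$, which is again adapted to $f$. Its stalks are generated by $\nu(m)$ elements on $D$ and by $m$ elements elsewhere. Lemma \ref{gen} and Proposition \ref{glue} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f=a^ta$, apply Proposition \ref{adapted} to $\Mm:=\Row(a)$. The number $\max\{\nu(m),m+2\}$ equals $m+2$ for $m\leq2$ and $m+3$ for $m\geq3$.
\end{proof}

\section{Local--global principles}\label{s4}

\subsection{Isolated singularities}

\begin{proof}[Proof of Theorem \ref{iso}]
Choose a locally finite open cover $\{U_i\}$ of $X$ and factorizations $f=a_i^ta_i$ on $U_i$ with $k$ rows. We may assume that no singular point lies in two of the $U_i$, and that there is an open cover $\{V_i\}$ with $\overline V_i$ a compact subset of $U_i$.

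At a regular point the local ring is $\R\{u,v\}$, $\R\{u\}$ or $\R$, so Lemma \ref{punct} applies. Hence $\Row(a_i)$ and $\Row(a_j)$ differ at only finitely many points of $\overline V_i\cap\overline V_j$. All these points together form a discrete set.

For each $x$ choose $i$ with $x\in V_i$ and put $\Mm_x:=\Row(a_i)_x$. Then $\Mm$ agrees with this $\Row(a_i)$ near $x$. So $\Mm$ is coherent and adapted to $f$, and $\dim\Mm(x)\leq k$.

By Lemma \ref{punct}(i), the analytic set $\{x:\dim\Mm(x)>r\}$ does not accumulate at any regular point. It therefore contains no curve, so it is discrete. Lemma \ref{gen} and Proposition \ref{glue} give the first assertion, and with it the upper bound for $p(\an(X))$.

For the lower bound, let $\phi=\sum_ic_i^2\in\an_{X,x}$ be a germ that is not a sum of $\ell$ squares. By (A), it is not a sum of $\ell$ squares modulo $\gtm_x^e$ for some $e$. Replacing the $c_i$ by polynomials congruent to them modulo $\gtm_x^e$, we get a sum of squares in $\an(X)$ that is not a sum of $\ell$ squares.
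\end{proof}

\begin{proof}[Proof of Corollary \ref{matrices}]
By Theorem \ref{local} we may take $k=\nu(r)$ in Theorem \ref{iso}.
\end{proof}

\subsection{Coherent surfaces}

\begin{proof}[Proof of Theorem \ref{psd}]
Let $f\in\an(X)$ be positive semidefinite. By Proposition \ref{adapted} it suffices to find an ideal adapted to $f$.

Let $Y$ be a reduced complexification of $X$ to which $f$ extends, and let $\pi:\widehat Y\to Y$ be its normalization. Conjugation lifts to $\widehat Y$; call its fixed set $\widehat X$. Since $X$ is coherent, $\pi^{-1}(X)=\widehat X$ \cite[Lem.~IV.3.13]{gmt}.

\noindent{\sc Step 1.} \emph{A coherent ideal dominated by $f$.} Let $\Ll\subset\an_{\widehat Y}$ be the sheaf of germs whose square is divisible by $f\circ\pi$. It is zero on the components where $f\circ\pi$ vanishes identically. On the others it is the ideal of the Weil divisor $\lceil\frac12\operatorname{div}(f\circ\pi)\rceil$. So it is a coherent ideal, invariant under conjugation.

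The invariant part of the kernel of $\an_Y\to\pi_*(\an_{\widehat Y}/\Ll)$ is then a coherent ideal $\Ii\subset\an_X$. As $\pi$ is proper and $\pi^{-1}(X)=\widehat X$, every $g\in\Ii_x$ satisfies $g^2\leq Cf$ near $x$ for some constant $C$.

\noindent{\sc Step 2.} \emph{The converse outside a discrete set.} Let $\widehat D\subset\widehat X$ be the set of points where $\widehat Y$, or the reduced zero-set of $f\circ\pi$, is singular. It is discrete, and so is $D:=\pi(\widehat D)$.

At a point of $\widehat X\setminus\widehat D$, the germ $f\circ\pi$ is zero, a unit, or a unit times $z^e$ with $z$ a real coordinate. In the last case $e$ is even, because $f\geq0$. It follows that if $x\notin D$ and $c\in\an_{X,x}$ satisfies $c^2\leq f$ near $x$, then $c\in\Ii_x$.

\noindent{\sc Step 3.} Let $x\in X$ and let $g_1,\ldots,g_s$ generate $\Ii_x$. By Step 1 the germ $f-\varepsilon^2\sum_ig_i^2$ is positive semidefinite for small $\varepsilon>0$. By hypothesis,
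$$
f_x=\sum_i(\varepsilon g_i)^2+\sum_jc_j^2
$$
for some $c_j\in\an_{X,x}$. By Step 2, the $g_i$ and $c_j$ generate $\Ii_{x'}$ for all $x'\notin D$ near $x$. For each $x\in D$ we replace $\Ii$ near $x$ by the ideal that they generate. The result is coherent and adapted to $f$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s5}

\subsection{Two sheets}
For $i=1,\ldots,q$ put $a_i:=u^{2^i}v^{2^q-2^i}$. The products $a_ia_j$ with $i\leq j$ are distinct monomials of the same degree. Let $X\subset\R^{2+q}$ be the union of the plane $\{z=0\}$ and the graph $\{z_i=a_i(u,v)\text{ for all }i\}$. On $X$ we have $z_iz_j=a_iz_j$, so $1,z_1,\ldots,z_q$ generate every local ring over the germs in $(u,v)$. Hence $\mu(X)\leq q+1$.

Suppose $\sum_iz_i^2=\sum_{l=1}^Nb_l^2$ near the origin of $X$. Each $b_l$ vanishes on the plane, so $b_l=\sum_ih_{li}z_i$. Restricting to the graph and comparing terms of lowest degree, we find that $H:=(h_{li}(0))$ satisfies $H^tH=1_q$. Thus $N\geq q$, which proves (i).

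These germs have multiplicity two. So the local bound of \cite{fe1}, quoted in \cite[\S1.1]{f} in terms of the multiplicity, has to be read with $\mu(X_x)$ for germs that are not Cohen--Macaulay.

\subsection{Planes and umbrellas}
Let $\Gamma\subset\R^q$ consist of the standard basis vectors $e_k$ and the sums $e_k+e_l$ with $k<l$. A quadratic form on $\R^q$ is determined by its values on $\Gamma$. Take coordinates
$$
t,\qquad y=(y_1,\ldots,y_q),\qquad s_{\gamma j},\ w_{\gamma j}\quad(\gamma\in\Gamma,\ j=1,2,3),
$$
and put $g_j(t):=1-(t-3j)^2$. The three intervals $\{g_j\geq0\}$ are disjoint. Let $X'$ be the union of the following \emph{components}.
\begin{itemize}
\item The planes $\Pi_\gamma$, with parameters $(t,\sigma)$, on which $y=\sigma\gamma$, $s_{\gamma1}=s_{\gamma2}=s_{\gamma3}=\sigma$, and the remaining coordinates other than $t$ vanish.
\item The umbrellas $U_{\gamma j}:=\{w_{\gamma j}^2=g_j(t)s_{\gamma j}^2\}$, in the coordinate space of $(t,s_{\gamma j},w_{\gamma j})$.
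\end{itemize}
Any two components meet exactly in the $t$-axis, and all are non-singular away from it. Along the axis, the two branches of $U_{\gamma j}$ are real where $g_j>0$ and imaginary where $g_j<0$.

\subsubsection{Global lower bound}
Suppose $f=\sum_{l=1}^Nb_l^2$ in $\an(X')$ and $f$ vanishes on all the umbrellas. Then so does each $b_l$. The derivatives of $b_l$ with respect to $s_{\gamma j}$ and $w_{\gamma j}$ therefore vanish on the segment of the axis where $g_j>0$. By the identity principle they vanish on the whole axis. With $\eta_l:=\nabla_yb_l(0)$, we obtain
\begin{equation}\label{jet}
f|_{\Pi_\gamma}(0,\sigma)=\sigma^2\sum_{l=1}^N(\eta_l\cdot\gamma)^2+O(\sigma^3)\qquad(\gamma\in\Gamma).
\end{equation}

For $f=y_1^2+\cdots+y_q^2$ this gives $\sum_l\eta_l\eta_l^t=1_q$. Hence $p(\an(X'))\geq q$.

Now let $\delta:=e_1+e_2$ and $f_0:=s_{\delta1}s_{\delta2}$. This polynomial is $\sigma^2$ on $\Pi_\delta$ and zero on all other components. If it were a sum of squares, \eqref{jet} for $\gamma=e_1,\ldots,e_q$ would force all $\eta_l$ to vanish. This contradicts \eqref{jet} for $\gamma=\delta$.

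\subsubsection{Local upper bound}
Away from the axis, $p(\an_{X',x})\leq2$ and $f_0$ is locally a square. Let $x$ be the point $t=t_0$ of the axis and put $\tau:=t-t_0$.

For each component $c$, let $\an_c$ be the quotient of $\an_{\R^n,x}$ by its defining equations. Thus $\an_c$ is $\R\{\tau,\sigma\}$ or $\R\{\tau,s,w\}/(w^2-g_js^2)$. Let $\gtn_c\subset\an_c$ be the ideal of the axis. The ring $\an_{X',x}$ is a quotient of the image $A$ of $\an_{\R^n,x}$ in $\prod_c\an_c$, so it suffices to work in $A$. We have
$$
A\subset\R\{\tau\}\oplus\gtn,\qquad\text{where }\gtn:=\bigoplus_c\gtn_c.
$$

\noindent{\sc Step 1.} \emph{A test for membership in $A$.} The polynomial $s_{\gamma1}s_{\gamma2}$ is supported on $\Pi_\gamma$ and generates the square of the ideal of the axis there. The polynomials $s_{\gamma j}^2-s_{\gamma1}s_{\gamma2}$, $s_{\gamma j}w_{\gamma j}$ and $w_{\gamma j}^2$ do the same on $U_{\gamma j}$. Hence $\gtn^2\subset A$.

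The $\R\{\tau\}$-module $\gtn_c/\gtn_c^2$ is free, with basis $\sigma$ or $s,w$. For $b\in\gtn$, let $\ell_\gamma(b)\in\R\{\tau\}$ be the coefficient of $\sigma$ on $\Pi_\gamma$ minus the sum of the coefficients of $s$ on $U_{\gamma1},U_{\gamma2},U_{\gamma3}$. If $\ell_\gamma(b)=0$ for all $\gamma$, then $b$ is congruent modulo $\gtn^2$ to an $\R\{\tau\}$-linear combination of the $s_{\gamma j}$ and $w_{\gamma j}$. So $b\in A$.

\noindent{\sc Step 2.} \emph{For $b\in\gtn$, the element $b^2$ is a sum of four squares in $A$.} At least two of the numbers $g_j(t_0)$ are negative. Suppose first that $b$ is zero on all $U_{\gamma j}$ for one such $j$. Define $\beta,\beta^*\in\gtn$ on these umbrellas by
$$
\beta|_{U_{\gamma j}}:=\ell_\gamma(b)\,s,\qquad\beta^*|_{U_{\gamma j}}:=\ell_\gamma(b)\,\frac{w}{\sqrt{-g_j}},
$$
and by zero on the other components. By Step 1, $b+\beta$ and $\beta^*$ belong to $A$. Since $b\beta=0$ and $\beta^2+\beta^{*2}=0$, we get
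$$
b^2=(b+\beta)^2+\beta^{*2}.
$$
In particular, $f_0$ is a sum of two squares in $A$.

A general $b$ is the sum of its part $b'$ on the umbrellas with one such index $j$ and the remainder $b''$. Then $b^2=b'^2+b''^2$, and the previous case applies to both terms.

\noindent{\sc Step 3.} \emph{$p(A)\leq17$.} Let $f=\sum_{i=1}^La_i^2$ in $A$. The restriction of $(a_1,\ldots,a_L)$ to the axis is zero or a power of $\tau$ times a unimodular vector. After applying an orthogonal matrix over $\R\{\tau\}$, we may therefore assume $a_i\in\gtn$ for $i\geq2$.

Each $\an_c$ is generated by at most two elements over a ring $\R\{u,v\}$. As in the proof of Proposition \ref{adapted}, Theorem \ref{local} shows that $\sum_{i\geq2}a_i^2$ is a sum of four squares in $\an_c$. The four elements lie in $\gtn_c$, because $\an_c/\gtn_c=\R\{\tau\}$ is real. Collecting them over all $c$ gives
$$
f=a_1^2+b_1^2+b_2^2+b_3^2+b_4^2\quad\text{with }b_k\in\gtn.
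$$
By Step 2, $f$ is a sum of $17$ squares in $A$. This proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{abfr1} F. Acquistapace, F. Broglia, J.F. Fernando, J.M. Ruiz: On the Pythagoras numbers of real analytic surfaces. \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 751--772.

\bibitem{abfr2} F. Acquistapace, F. Broglia, J.F. Fernando, J.M. Ruiz: On the Pythagoras numbers of real analytic curves. \emph{Math. Z.} 257 (2007), 13--21.

\bibitem{a} M. Artin: On the solutions of analytic equations. \emph{Invent. Math.} 5 (1968), 277--291.

\bibitem{b} O. Benoist: On the field of meromorphic functions on a Stein surface. arXiv:2410.16809.

\bibitem{br} J. Bochnak, J.-J. Risler: Le th\'eor\`eme des z\'eros pour les vari\'et\'es analytiques r\'eelles de dimension 2. \emph{Ann. Sci. \'Ecole Norm. Sup.} 8 (1975), 353--363.

\bibitem{c} H. Cartan: Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes. \emph{Bull. Soc. Math. France} 85 (1957), 77--99.

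\bibitem{cdlr} M.D. Choi, Z.D. Dai, T.Y. Lam, B. Reznick: The Pythagoras number of some affine algebras and local algebras. \emph{J. Reine Angew. Math.} 336 (1982), 45--82.

\bibitem{cps} J.-L. Colliot-Th\'el\`ene, R. Parimala, V. Suresh: Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves. \emph{Comment. Math. Helv.} 87 (2012), 1011--1033.

\bibitem{fe1} J.F. Fernando: On the Pythagoras numbers of real analytic rings. \emph{J. Algebra} 243 (2001), 321--338.

\bibitem{fe2} J.F. Fernando: Sums of squares in real analytic rings. \emph{Trans. Amer. Math. Soc.} 354 (2002), 1909--1919.

\bibitem{fe3} J.F. Fernando: On the positive extension property and Hilbert's 17th problem for real analytic sets. \emph{J. Reine Angew. Math.} 618 (2008), 1--49.

\bibitem{f} J.F. Fernando: Positive semidefinite analytic functions on real analytic surfaces. arXiv:2401.12565.

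\bibitem{frs} J.F. Fernando, J.M. Ruiz, C. Scheiderer: Sums of squares of linear forms. \emph{Math. Res. Lett.} 13 (2006), 947--956.

\bibitem{fo} O. Forster: \"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring. \emph{Math. Z.} 84 (1964), 80--87.

\bibitem{gmt} F. Guaraldo, P. Macr\`\i, A. Tancredi: \emph{Topics on real analytic spaces}. Vieweg, Braunschweig, 1986.

\bibitem{jw} P. Jaworski: Positive definite analytic functions and vector bundles. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} 30 (1982), 501--506.

\bibitem{lam} T.Y. Lam: \emph{Introduction to quadratic forms over fields}. Amer. Math. Soc., Providence, 2005.

\bibitem{wa} J.J. Wavrik: A theorem on solutions of analytic equations with applications to deformations of complex structures. \emph{Math. Ann.} 216 (1975), 127--142.

\bibitem{wb} H. Whitney, F. Bruhat: Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels. \emph{Comment. Math. Helv.} 33 (1959), 132--160.

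\bibitem{w} E. Witt: Theorie der quadratischen Formen in beliebigen K\"orpern. \emph{J. Reine Angew. Math.} 176 (1937), 31--44.

\end{thebibliography}

\end{document}
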